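\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\om}{\omega}

\title{The exact symplectic anomaly\\ of the invariants of algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eynard and Orantin attached numbers $F_g$ to an algebraic plane curve, and stated that
they are symplectic invariants. This is known to fail for the exchange of $x$ and $y$.
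We determine the failure exactly, for all birational maps of the plane which preserve
$dx\wedge dy$ up to sign. For every $g\ge2$, the number $F_g$ changes by
$\frac{\mathsf B_{2g}}{2g(2g-2)}\sum_i n_i t_i^{2-2g}$, where $\mathsf B_{2g}$ is a
Bernoulli number. The finitely many integers $n_i$ and residues $t_i$ are explicit, and
depend neither on $g$ nor on the Bergman kernel. Every such sum occurs. The curve may have
any genus, and branch points of any type admissible for the Bouchard--Eynard recursion.
For polynomial maps, a local correction turns the $F_g$ into exact invariants.
\end{abstract}

\tableofcontents

\section{Introduction}

Topological recursion starts from an algebraic curve in the $(x,y)$-plane, and produces
differentials $\om_{g,n}$ and numbers $F_g$. Eynard and Orantin call these numbers
invariants because of Theorem 7.1 of \cite{EO07}. It states that they are unchanged by
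M\"obius transformations of $x$, by shifts $y\to y+R(x)$, by a change of sign, and by the
exchange of $x$ and $y$. The first three cases are read off from the definition. The
fourth was deferred to \cite{EO08}, and it turned out to be false in general
\cite{BS,BHLMR}. For instance the curve $y=x+t/x$ has $F_g=0$. Exchanging $x$ and $y$
gives the curve of the Gaussian matrix model, for which \cite{HZ,IKT}
\begin{equation}\label{gauss}
F_g=c_g\,t^{2-2g},\qquad c_g=\frac{\mathsf B_{2g}}{2g(2g-2)},\qquad g\ge2 .
\end{equation}
Finding the precise form of symplectic invariance, under the weakest assumptions, is
described as a fundamental open problem in \cite[\S5.1]{BCG}.

\medskip

Two answers have been given for the exchange. In \cite{EO13}, symmetry is restored by
subtracting from $F_g$ integrals of $\om_{g,1}$ between the poles of $y\,dx$. This
correction is not local, and it replaces \eqref{gauss} by zero. Later Alexandrov, Bychkov,
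Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS1,ABDKS2} proved a formula for the
effect of the exchange on the $\om_{g,n}$. From it, Hock \cite{Hock} expressed the change
of $F_g$ as a sum of residues of a form built from lower correlation functions. He
evaluated these residues for several families of rational curves. Most recently,
Chidambaram and Hock \cite{CH} extended the exchange formula for the $\om_{g,n}$ to the
Bouchard--Eynard recursion \cite{BE} on the monomial curves $x=z^r$, $y=z^{s-r}$.

\medskip

In this article we compute the change of $F_g$ in closed form, for every birational
symplectic map and every admissible curve. It is always an integer combination of terms
\eqref{gauss}.

A formula for the exchange is not enough for this. When a general map is factored into
elementary ones, the intermediate curves may have degenerate points at which the recursion
is not defined. We handle them one at a time, by deforming the factorization together with
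a germ of the curve inside a Poisson surface. Our starting point is the formula of
\cite{ABDKS1,ABDKS2}, and the form whose residues we compute is Hock's.

\section{Main results of this article}

\subsection{Definitions}

Let $p$ be a point of the curve, with local coordinate $\zeta$. We write $f\sim\zeta^k$
when $f$ has order exactly $k$. For nonconstant $x$ and $y$, define nonzero integers
$a_p,b_p$ by $dx\sim\zeta^{a_p-1}d\zeta$ and $dy\sim\zeta^{b_p-1}d\zeta$. We call $p$ an
\textbf{asymptote} if $a_p+b_p=0$. Near such a point either $y\simeq t_p/(x-x(p))$ or
$x\simeq t_p/(y-y(p))$, with $t_p=a_p^{-1}\Res_p y\,dx\ne0$. We put
\begin{equation}
\Delta_{g,p}(x,y)=\begin{cases}a_p\,t_p^{2-2g}&\text{if $p$ is an asymptote,}\\
0&\text{otherwise,}\end{cases}
\qquad \Delta_g(x,y)=\sum_p\Delta_{g,p}(x,y).
\end{equation}
Admissible curves are defined in section \ref{seclocal}. Throughout, $g\ge 2$ whenever it
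labels a free energy.

\subsection{Properties}

\noindent\textbf{Theorem \ref{thgen}, Generators:} the transformations listed in
\cite{EO07} generate all birational maps of the plane which preserve $\pm dx\wedge dy$.

\medskip
\noindent\textbf{Theorem \ref{thmain}, Symplectic anomaly:} let a product of these
transformations send an admissible curve $\cS$ to an admissible curve $\tilde\cS$, and let
$(x_i,y_i)$ be the functions just before the $i$-th exchange, assumed nonconstant. Then
\begin{equation}
F_g(\tilde\cS)-F_g(\cS)=c_g\sum_i\Delta_g(x_i,y_i).
\end{equation}
The intermediate curves need not be admissible.

\medskip
\noindent\textbf{Corollary \ref{corall}, Invariance:} let $\mathcal C$ be the additive
group generated by the sequences $(c_gt^{2-2g})_{g\ge2}$, $t\in\C^*$. The class of
$(F_g)_{g\ge2}$ modulo $\mathcal C$ is a birational symplectic invariant. No smaller group
has this property.

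\subsection{Some applications}

We obtain the corrected form of the $x$-$y$ symmetry (corollary \ref{corswap}), exact
invariants of affine curves under polynomial symplectic maps (corollary \ref{corpol}), and
closed formulas for the free energies of curves with higher branch points (section
\ref{secex}).

\section{Symplectic maps and curves, reminder and notations}

\subsection{Moves and chains}

Let $K=\C(x,y)$ and $\varpi=dx\wedge dy$. A \textbf{pair} is a pair $(x',y')$ of
generators of $K$ with $dx'\wedge dy'=\pm\varpi$. Thus pairs are the same thing as
birational maps preserving $\pm\varpi$. There are two kinds of \textbf{moves}:
\begin{equation}
\text{triangular: }(x,y)\to\Big(\mu(x),\ \pm\frac{y}{\mu'(x)}+R(x)\Big),
\qquad\text{exchange: }(x,y)\to(y,x),
\end{equation}
where $\mu$ is a M\"obius transformation and $R$ is rational. Two pairs whose first
functions have the same fibres differ by a triangular move. A \textbf{chain} is a finite
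sequence of pairs, each obtained from the previous one by a move.

\begin{theorem}\label{thgen}
Any two pairs are joined by a chain.
\end{theorem}

The proof is in appendix \ref{appgen}. It combines the Noether--Castelnuovo method with
the rank reduction of Katz and Arinkin \cite{Katz,Ar}, and the statement may be known to
specialists. See Rains \cite{Rains} for the dictionary between such reductions and Poisson
surfaces, and Blanc \cite{Blanc} for the analogous theorem for $dx\wedge dy/xy$.

Consider a curve, or a germ of curve, on which $x$ is not constant. A chain starting from
$(x,y)$ is \textbf{proper} on it if no constant function is met at an exchange. All its
pairs then restrict to meromorphic functions, and their first functions are not constant.

\subsection{Admissible curves}\label{seclocal}

A spectral curve $\cS=(\Sigma,x,y,B)$ consists of the compact Riemann surface $\Sigma$ of
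an irreducible plane curve on which $x$ is not constant, and of a Bergman kernel $B$. The
kernel is normalized on cycles $\mathcal A_i$, which may be the modified cycles of
\cite{EO07}. A change of pair leaves $\Sigma$ and $B$ fixed. We write $\eta=y\,dx$.

\begin{definition}
Let $x:\Sigma\to\PP^1$ have ramification index $r\ge1$ at $p$.
\begin{itemize}
\item $p$ is \textbf{inert} if $\eta-\theta^*\eta$ has a pole at $p$ for every local deck
transformation $\theta\ne\mathrm{id}$ of $x$. In particular unramified points are inert.
\item $p$ is a \textbf{branch point of type $(r,s)$} if $r\ge2$ and, after a triangular
move,
\begin{equation}
x\sim\zeta^r,\qquad xy\sim\zeta^s,\qquad 1\le s\le r+1,\qquad r\equiv\pm1 \pmod s .
\end{equation}
A pair with this behaviour is called \textbf{normal} at $p$.
\end{itemize}
The curve is \textbf{admissible} if each of its points is inert or a branch point.
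\end{definition}

These notions are invariant under triangular moves. They cover the local admissibility
conditions of \cite{BBCCN,BBCKS}. The branch points of \cite{EO07} have type $(2,3)$.
Poles of $x$ are treated like any other point, as M\"obius invariance requires.

\section{Correlation functions and free energies}\label{secdef}

A \textbf{system} on a domain of $\Sigma$ is a family of symmetric meromorphic
differentials $\om_{g,n}$, with $n\ge1$ and $(g,n)\ne(0,1)$. We require that
$\om_{0,2}=B$, and that the others have poles, without residues, only where a variable
belongs to a fixed finite set. The system is \textbf{holomorphic at $p$} if $p$ can be
left out of this set. The \textbf{level} of $\om_{g,n}$ is $2g-2+n$. When a pair is given,
$\om_{0,1}$ stands for $\eta$.

Let $(x,y)$ be normal at a branch point $p$ of type $(r,s)$, and let $J$ be a set of
further points, called spectators. For $1\le i\le r$ put
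\begin{equation}
\cE^{(i)}_g(x;J)=\sum_{|Z|=i}\ \sum\ \prod_L\om_{g_L,|L|+|J_L|}(L,J_L).
\end{equation}
Here $Z$ is a subset of the $r$ points near $p$ above $x$. The second sum is over
partitions of $Z$ into blocks $L$, decompositions $J=\bigsqcup J_L$, and genera with
$i+\sum_L(g_L-1)=g$. The \textbf{loop equations} at $p$ are
\begin{equation}\label{loop}
(x/dx)^i\,\cE^{(i)}_g(x;J)=O\big(x^{1+\lfloor s(i-1)/r\rfloor}\big),
\qquad 2g-1+|J|>0 .
\end{equation}
They determine the principal part of $\om_{g,|J|+1}(z,J)$ at $z=p$ from the lower levels.
To see this, form $\sum_i(-\eta(z))^{r-i}\cE^{(i)}_g$ and divide it by
$\prod_{\theta\neq\rm id}(\theta^*\eta-\eta)$. The result is holomorphic by \eqref{loop},
and equals $\om_{g,|J|+1}(z,J)$ plus terms of lower level.

We use the following result of \cite{BBCCN} (see also \cite[\S2]{BBCKS}). On an admissible
curve, the Bouchard--Eynard recursion over the branch points produces the unique system
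which satisfies \eqref{loop} at the branch points, is holomorphic elsewhere, and has
vanishing $\mathcal A$-periods. These are the \textbf{correlation functions}. The
\textbf{free energies} are
\begin{equation}
F_g(\cS)=\frac1{2-2g}\sum_p f_{g,p}(\cS),\qquad
f_{g,p}=\Res_p\Phi\,\om_{g,1},\qquad d\Phi=\eta .
\end{equation}
Here $f_{g,p}=0$ at inert points. At a branch point it is computed in a normal pair, whose
choice is immaterial by the case $i=1$ of \eqref{loop}. When all branch points have type
$(2,3)$, this is the recursion of \cite{EO07}, whose $W^{(g)}_n$ and $F^{(g)}$ are our
$(-1)^n\om_{g,n}$ and $-F_g$.

\section{Exchange of $x$ and $y$}

\subsection{The dual system}

Fix a system and two nonconstant functions $x,y$. Let $z^\pm$ be the formal points near
$z$ with $x(z^\pm)=x(z)\pm\hbar u/2$, and put
\begin{align}
T(J)&=\sum_{h\ge0,\,k\ge1}\frac{\hbar^{2h-2+k+|J|}}{k!}
\int_{z^-}^{z^+}\!\!\cdots\int_{z^-}^{z^+}\om_{h,k+|J|}(\,\cdot\,,J),\nonumber\\
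\mathbb E(J)&=e^{T(\emptyset)}\sum_{\text{partitions }J=\sqcup J_\alpha}\
\prod_\alpha T(J_\alpha).
\end{align}
When both variables of $B$ are integrated, $dx_1dx_2/(x_1-x_2)^2$ is first subtracted from
it. Define one-forms $w_{g,k}$ in $z$ by
\begin{equation}\label{defw}
\frac{dx}{\hbar u}\Big(e^{-uy}\,\mathbb E(J)-\delta_{J,\emptyset}\Big)
=\sum_{g,k\ge0}\hbar^{2g-1+|J|}\,u^k\,w_{g,k}(z;J).
\end{equation}
For given $(g,J)\ne(0,\emptyset)$ only finitely many are nonzero, and
$w_{g,0}=\om_{g,|J|+1}$.

The dual system is reached by moving the variables across a bar, one at a time. Start from
$\om_{g,m|0}=\om_{g,m}$. Let $J$ consist of $m$ spectators on the left and $n$ on the
right. Compute $w_{g,k}(z;J)$ with the integrated variables on the left, and set
\begin{equation}\label{swap}
\om_{g,m|n+1}(\ldots|z,\ldots)=-\sum_{k\ge0}\Big(-d\,\frac1{dy}\Big)^kw_{g,k}(z;J),
\qquad \om^\vee_{g,n}=\om_{g,0|n}.
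\end{equation}
The following facts hold for any system, whether or not it obeys a recursion. The first two
are in \cite{ABDKS1} (rewritten here for $\om_{0,1}=y\,dx$, as in \cite[\S3.2]{ABDKS2}).
The third is in \cite[\S3.3]{ABDKS2}.
\begin{itemize}
\item[(D1)] The $\om_{g,m|n}$ are symmetric and, except for $B$, regular on the diagonals
on each side of the bar. Starting from $\om^\vee$ and $(y,x)$, with the integrated
variables on the right, one gets forms $w^\vee_{g,k}$ and the same $\om_{g,m|n}$. In
particular $\om^{\vee\vee}=\om$.
\item[(D2)] $e^{uy}\sum_ku^kw_{g,k}=-\sum_l\big(-d\frac1{dx}\big)^l\big(e^{uy}w^\vee_{g,l}\big)$.
Hence, for $P(x,y)$ polynomial in $y$,
\[
\Res_p\sum_k(\partial_y^kP)\,w_{g,k}=-\Res_p\sum_l(\partial_x^lP)\,w^\vee_{g,l}.
\]
\item[(D3)] If $a_p=b_p=1$ or $a_p+b_p\le0$, then $\om$ is holomorphic at $p$ if and only
if $\om^\vee$ is.
\end{itemize}
Three more facts are seen on the formulas.
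\begin{itemize}
\item[(D4)] A variable on the right of the bar is a spectator in the remaining steps of
\eqref{swap} and of its inverse. So $\om^\vee$ is holomorphic at $p$ if and only if all
$\om_{g,m|1}$ are so in their last variable. All $\om_{g,m|n}$ are then holomorphic at $p$
in the variables on the right. Since $\om_{g,m|1}+\om_{g,m+1}$ is exact in the last
variable, the vanishing of residues and of $\mathcal A$-periods passes from $\om$ to
$\om^\vee$.
\item[(D5)] $\om^\vee_{g,n}-(-1)^n\om_{g,n}$ depends only on lower levels.
\item[(D6)] Where $x,y$ are finite and $dx,dy$ do not vanish, all these objects depend
holomorphically on any parameters on which $x$, $y$ and $\om$ so depend.
\end{itemize}

We \textbf{transport} a system along a proper chain as follows. An exchange replaces $\om$
by $\om^\vee$. A triangular move with sign $\pm$ multiplies $\om_{g,n}$ by $(\pm1)^n$.
Following \cite{Hock}, we attach to each exchange the meromorphic one-form
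\begin{equation}
\boxed{\ \Omega_g=dx\sum_{k\ge2}(-\partial_y)^{k-2}\,\frac{w_{g,k}(z;\emptyset)}{dy}\ }
\qquad g\ge2 .
\end{equation}

\subsection{Local properties}

The proofs of this subsection are in appendix \ref{applocal}. At a point $p$ where $x,y$
are finite, consider the condition
\begin{equation}\tag{L}
\Res_p\sum_k(\partial_y^kP)\,w_{g,k}(z;J)=0,
\end{equation}
for all $g$, all spectators $J$ on the left, and all polynomials $P$ in $y$ with
coefficients holomorphic in $x$.

\begin{lemma}\label{lemL}
Let $x,y$ be finite at $p$, with $(dx,dy)\ne(0,0)$ at $p$.
\begin{itemize}
\item[(a)] If $dx(p)\ne0$, then {\rm(L)} holds if and only if $\om$ is holomorphic at $p$.
\item[(b)] {\rm(L)} is preserved by the exchange, and by triangular moves to a pair which
is finite at $p$.
\item[(c)] At a simple zero of $dx$, {\rm(L)} implies that $\cE^{(1)}_g/dx$ and
$\cE^{(2)}_g/dx^2$, formed with the two local sheets, are holomorphic in $x$.
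\end{itemize}
\end{lemma}

\begin{lemma}\label{lemres}
Suppose $\eta$ has no residue at $p$, and let $d\Phi=y\,dx$, $d\Phi^\vee=x\,dy$. Then
\begin{equation}
\Res_p\Omega_g=\Res_p\Phi\,\om_{g,1}-\Res_p\Phi^\vee\om^\vee_{g,1}-\varrho_g,
\qquad \varrho_g=\Res_p x\,(y\,w_{g,0}+w_{g,1}).
\end{equation}
\end{lemma}

\begin{lemma}\label{lempole}
Suppose $\om$ is holomorphic at $p$, and either $a_p+b_p<0$ or $(a_p,b_p)=(\pm1,\mp1)$.
Then $\Res_p\Omega_g=(2-2g)\,c_g\,\Delta_{g,p}(x,y)$.
\end{lemma}

From now on, $\sum\Omega_g$ and $\sum\Delta_{g,p}$ denote sums over the exchanges of a
chain, and a tilde denotes its last pair and system.

\begin{lemma}\label{lemord}
Consider a proper chain whose first pair is inert at $q$, and whose first system is
holomorphic at $q$.
\begin{itemize}
\item[(i)] If all the functions of the chain are finite at $q$, then $\tilde\om$ satisfies
{\rm(L)} and $\Res_q\sum\Omega_g=-\Res_q\tilde\Phi\,\tilde\om_{g,1}$.
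\item[(ii)] If $q$ is inert for all the pairs of the chain, then $\tilde\om$ is holomorphic
at $q$ and $\Res_q\sum\Omega_g=(2-2g)c_g\sum\Delta_{g,q}$. Moreover $a_q=\pm1$ at each
exchange for which $q$ is an asymptote.
\end{itemize}
\end{lemma}

\section{Symplectic invariance}

The proof of the main theorem rests on two local statements. The first removes all
hypotheses on the intermediate pairs.

\begin{proposition}\label{propinert}
Consider a proper chain whose first and last pairs are inert at $p$. If $\om$ is
holomorphic at $p$, then so is $\tilde\om$, and
\begin{equation}
\Res_p\sum\Omega_g=(2-2g)\,c_g\sum\Delta_{g,p}.
\end{equation}
\end{proposition}

The second reduces branch points to inert points.

\begin{proposition}\label{propbranch}
Let $p$ be a branch point. There is a proper chain, called the resolving chain, which
starts from the given pair, ends with a pair unramified at $p$, and has the following
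properties.
\begin{itemize}
\item[(a)] A system satisfies the loop equations at $p$ if and only if its transport is
holomorphic at $p$.
\item[(b)] In that case $\Res_p\sum\Omega_g$ equals $f_{g,p}$ for this chain, and
$-f_{g,p}$ for the reversed chain. At none of the exchanges is $p$ an asymptote.
\end{itemize}
\end{proposition}

These propositions are proved in appendices \ref{appinert} and \ref{appbranch}.

\begin{theorem}\label{thmain}
Let a proper chain join two admissible curves $\cS$ and $\tilde\cS$. Then it transports the
correlation functions of $\cS$ to those of $\tilde\cS$. If $(x_i,y_i)$ is the pair just
before the $i$-th exchange, then for all $g\ge2$
\begin{equation}\label{main}
\boxed{\ F_g(\tilde\cS)-F_g(\cS)=\frac{\mathsf B_{2g}}{2g(2g-2)}\sum_i\Delta_g(x_i,y_i).\ }
\end{equation}
\end{theorem}

\begin{proof}
Let $\tilde\om$ be the transport of the correlation functions of $\cS$, and fix
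$p\in\Sigma$. If $p$ is a branch point of $\cS$, put the reverse of its resolving chain in
front of the given chain. If $p$ is a branch point of $\tilde\cS$, add its resolving chain
at the end. The longer chain begins and ends with pairs which are inert at $p$. By
proposition \ref{propbranch}(a) its first system is holomorphic at $p$, and so by
proposition \ref{propinert} its last system is too.

Hence $\tilde\om$ satisfies the loop equations at the branch points of $\tilde\cS$, and is
holomorphic elsewhere. Its $\mathcal A$-periods vanish by (D4). So it is the system of
correlation functions of $\tilde\cS$.

The same two propositions give, for the original chain,
\begin{equation}
\Res_p\sum\Omega_g=f_{g,p}(\cS)-f_{g,p}(\tilde\cS)+(2-2g)\,c_g\sum\Delta_{g,p}.
\end{equation}
The form $\sum\Omega_g$ is meromorphic on the compact surface $\Sigma$, so its residues add
up to zero. This is \eqref{main}.
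\end{proof}

\begin{corollary}\label{corall}
Let a birational map preserving $\pm dx\wedge dy$ send an admissible curve $\cS$ to an
admissible curve $\tilde\cS$. Then the sequence $(F_g(\tilde\cS)-F_g(\cS))_{g\ge2}$ belongs
to $\mathcal C$, and does not depend on $B$. Every element of $\mathcal C$ arises in this
way.
\end{corollary}

\begin{proof}
Factor the map by theorem \ref{thgen}. If the chain is proper, apply theorem \ref{thmain}.
If not, stop just before the first exchange involving a constant function. The curve has
then become a line $y=\mathrm{const}$, for which $F_g=0$. So $(F_g(\cS))_g\in\mathcal C$ by
theorem \ref{thmain}, and the reversed chain gives the same for $\tilde\cS$.

For the last claim, consider the curves $x=z+\sum_jt_j/(z-j)$, $y=z$. They are admissible,
and an exchange followed by a shift turns each of them into the line $y=0$. By theorem
\ref{thmain} they have $F_g=c_g\sum_jt_j^{2-2g}$. Every element of $\mathcal C$ is a
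difference of two such sequences.
\end{proof}

\section{Applications}

\subsection{The $x$-$y$ symmetry}

\begin{corollary}\label{corswap}
If $(\Sigma,x,y,B)$ and $(\Sigma,y,x,B)$ are admissible, then
\begin{equation}\label{eqswap}
F_g(\Sigma,y,x,B)-F_g(\Sigma,x,y,B)=c_g\sum_{p\ \mathrm{asymptote}}a_p\,t_p^{2-2g}.
\end{equation}
The two sides of the symmetry agree for all $g\ge2$ if and only if
$\sum_{t_p=\pm t}a_p=0$ for every $t\in\C^*$.
\end{corollary}

The last statement holds because the sequences $(t^{2-2g})_g$ are linearly independent for
distinct values of $t^2$.

\begin{remark}
In \cite{EO07} the poles of $x$ are always left out of the recursion. With that convention,
\eqref{eqswap} holds with no condition at the poles. Indeed, suppose that the zeros of $dx$
and $dy$ are simple, distinct, and away from the poles. Lemma \ref{lemord}(i) applies at
the finite points, and (D3) and lemma \ref{lempole} apply at all the poles.
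\end{remark}

\subsection{Exact invariants of affine curves}

\begin{corollary}\label{corpol}
The numbers
\begin{equation}
\hat F_g=F_g+c_g\sum_{p\ \mathrm{asymptote},\ x(p)\ne\infty}a_p\,t_p^{2-2g}
\end{equation}
agree on any two admissible curves related by a polynomial automorphism of $\C^2$ with
Jacobian $\pm1$.
\end{corollary}

\begin{proof}
Call the sum $V_g(x,y)$, so that $\Delta_g(x,y)=V_g(x,y)-V_g(y,x)$. By Jung's theorem
\cite{Jung}, the automorphism is a product of exchanges and of triangular moves with $\mu$
affine and $R$ polynomial. The latter preserve $V_g$, so \eqref{main} telescopes. If the
chain is not proper, both curves are joined to a line as in corollary \ref{corall}, and
$\hat F_g=0$ on both.
\end{proof}

\subsection{Example: curves with higher branch points}\label{secex}

Take $x=\prod_j(z-t_j)^{n_j}$ and $y=z/x$, with distinct $t_j$ and $n_j\ge1$. This curve is
admissible. Each $t_j$ with $n_j\ge2$ is a branch point of type $(n_j,1)$. Suppose $\deg
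x\ge2$. Shift $y$ to $(z-t_j)/x$, exchange, and invert the new first function. This removes
one factor $z-t_j$ from $x$. The asymptotes at that exchange are the other roots $t_i$,
with $a_p$ their multiplicity and $t_p=t_i-t_j$. Repeating until $x$ has degree one, we find
\begin{equation}
F_g=-c_g\sum_{i<j}n_in_j\,(t_i-t_j)^{2-2g}.
\end{equation}
When all $n_j=1$, this is the formula for the Gaiotto curve proved in \cite{Hock}. With two
simple roots it is the value for the Bessel curve found in \cite{IKT}.

\section{Conclusion}

The free energies of an admissible algebraic curve are birational symplectic invariants up
to the terms $c_gt^{2-2g}$, and this ambiguity cannot be reduced. In particular, the
difference between the free energies computed with two Bergman kernels is exactly
invariant. Theorem \ref{thmain} also extends the exchange formula for correlation functions
from the monomial curves of \cite{CH} to all admissible curves.

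\bigskip
\noindent\textbf{Questions left open:}
\begin{itemize}
\item We have not treated $g=0,1$, nor curves on which $x$ or $y$ has logarithmic
singularities, such as toric mirror curves.
\item The right side of \eqref{main} does not depend on the chain, since the left side does
not. For a general map we have no expression for it which avoids choosing a chain.
\item One would like a version for compact curves in other symplectic surfaces, in the
spirit of \cite{KS}.
\end{itemize}

\appendix

\section{Local properties of the exchange}\label{applocal}

\begin{proof}[Proof of lemma \ref{lemL}]
(a) If $dx(p)\ne0$ and $\om$ is holomorphic, all $w_{g,k}$ are holomorphic. For the
converse take $P=P(x)$.

(b) By symmetry assume $dy(p)\ne0$. By \eqref{swap}, condition (L) with $P=P(y)$ says that
the $\om_{g,m|1}$ are holomorphic at $p$. Then $\om^\vee$ is holomorphic by (D4).
Conversely, if $\om^\vee$ is holomorphic, so are the $w^\vee_{g,l}$ by (D4), and (D2) gives
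(L). By (a) for the pair $(y,x)$, condition (L) is therefore preserved by the exchange.

Now regard $\mathbb E(J)$ as a formal function of $x^\pm=x(z^\pm)$ near the diagonal. By
\eqref{defw} and integration by parts, (L) is equivalent to
\begin{equation}
\Res_p f(x)\,dx\ \partial_{x^+}^i\partial_{x^-}^j\mathbb E(J)\big|_{x^+=x^-}=0
\end{equation}
for all $i,j$ and all holomorphic $f$. If both pairs are finite at $p$, then $\mu$ and $R$
are regular at $x(p)$. A M\"obius transformation leaves $\mathbb E$ unchanged, and the
above condition does not depend on the coordinate $x$. A shift multiplies $\mathbb E$ by
$\exp(\hbar^{-1}\int_{x^-}^{x^+}R)$, whose Taylor coefficients are holomorphic in $x$. A
change of sign exchanges $x^+$ and $x^-$, up to an overall sign. So the condition is
preserved.

(c) Take $P=f(x)$ and $P=f(x)y$. The sums over the two sheets of $w_{g,0}$ and of
$yw_{g,0}+w_{g,1}$ are then holomorphic in $x$. These are the linear and quadratic loop
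equations written with power sums, and Newton's identity turns them into the stated form.
\end{proof}

\begin{proof}[Proof of lemma \ref{lemres}]
Integration by parts gives $\Res\Omega_g=\sum_{k\ge2}\Res\,(\partial_y^{k-1}x)\,w_{g,k}$.
Since $\partial_y\Phi^\vee=x$, equation \eqref{swap} gives
\begin{equation}
-\Res\Phi^\vee\om^\vee_{g,1}=\sum_{k\ge0}\Res\,(\partial_y^k\Phi^\vee)\,w_{g,k}
=\Res\Phi^\vee\om_{g,1}+\Res x\,w_{g,1}+\Res\Omega_g .
\end{equation}
Substitute $\Phi^\vee=xy-\Phi$ in the first term on the right.
\end{proof}

\begin{proof}[Proof of lemma \ref{lempole}]
We refine the filtration used in \cite{ABDKS2} to prove (D3). Drop the index $p$, put
$m=-a-b\ge0$, and choose $\zeta$ with $x=\mathrm{const}+\zeta^a$. Give weight $1$ to
$\zeta$ and $d\zeta$, and weight $-b$ to $u$. Then $u\partial_x$ raises weights by at least
$m$. The series $T(\emptyset)-uy$ has three kinds of terms.
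\begin{enumerate}
\item Multiples of $\hbar^{2j}u^{2j+1}\partial_x^{2j}y$, with $j\ge1$. They have weight at
least $2jm$.
\item Terms of order $(\hbar u)^{2j}$, $j\ge1$, coming from
$\frac{d\zeta_1d\zeta_2}{(\zeta_1-\zeta_2)^2}-\frac{dx_1dx_2}{(x_1-x_2)^2}$. They have
weight $2jm$, and are absent if $a=\pm1$.
\item Terms coming from holomorphic differentials. Those of degree $l$ in $u$ have weight
greater than $lm$.
\end{enumerate}
The form $\Omega_g$ is built from the monomials of $e^{T(\emptyset)-uy}$ of degree $2g$ in
$\hbar$ and at least $3$ in $u$. Such a monomial of weight $\nu$ contributes terms of
weight at least $\nu-2m$, and only weight zero gives a residue. If the monomial has a
factor of the third kind, then $\nu>2m$. Otherwise $\nu\ge2gm$. Since $g\ge2$, there is no
residue when $m>0$.

When $(a,b)=(\pm1,\mp1)$, only terms of the first kind matter, and only the leading
coefficient of $dy$. So we may compute with $y=t/x$ on $\PP^1$ and the trivial system.
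Writing $N=t/\hbar$ and $\sum_je_jv^j=e^{-v}\big(\frac{2N+v}{2N-v}\big)^N$, we find
\begin{equation}\label{model}
\Omega_g=\frac{dx}{x}\ [\hbar^{2g-1}]\ \frac{t^2}{\hbar}\sum_{j\ge3}(-1)^j(j-2)!\,e_j
=\gamma_g\,t^{2-2g}\,\frac{dx}x ,
\end{equation}
with a universal constant $\gamma_g$. Hence $\Res_p\Omega_g=\gamma_g\Delta_{g,p}$.

To find $\gamma_g$, take the trivial system on the curve $x=z$, $y=z+t/z$. By lemma
\ref{lemL} and (D3), its dual consists of the correlation functions of the Gaussian curve.
The residue of $\Omega_g$ is $\gamma_gt^{2-2g}$ at $z=0$, and zero at infinity. At
$z=\pm\sqrt t$ it is $-\Res\Phi^\vee\om^\vee_{g,1}$, by lemma \ref{lemres}. The residue
theorem and \eqref{gauss} give $\gamma_g=(2-2g)c_g$. As a check, \eqref{model} gives
$\gamma_2=-3!/80+4!/288=1/120=-2c_2$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lemord}]
(i) An inert point where $x,y$ are finite is unramified. So the first pair has
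$dx(q)\ne0$, all pairs have $(dx,dy)\ne(0,0)$, and all systems satisfy (L) by lemma
\ref{lemL}. Condition (L) with $P=xy$ gives $\varrho_g=0$. With $P=P(x)$ it shows that
triangular moves preserve $\Res_q\Phi\,\om_{g,1}$. So the identities of lemma \ref{lemres}
telescope.

(ii) Consider one exchange, and let $a=a_q$, $b=b_q$. Suppose $a\ge2$. Since
$\eta-\theta^*\eta$ has a pole without residue, $\eta$ has a pole of order at least two,
and so $a+b<0$. The same holds if $b\ge2$. In the remaining cases we have $a=b=1$, or
$a+b<0$, or $(a,b)=(\pm1,\mp1)$. Now apply (D3) and lemma \ref{lempole}, noting that
$\Omega_g$ is holomorphic when $a=b=1$.
\end{proof}

\section{Poisson surfaces and generators}\label{appgen}

A \textbf{model} is a smooth projective surface with function field $K$ on which $\varpi$
has no zero. We denote the polar divisor of $\varpi$ by $D$ on every model. It is
anticanonical. Each pair defines a model $Q=\PP^1\times\PP^1$, on which $D$ is twice the
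sum of the two lines at infinity.

Contracting a $(-1)$-curve of a model gives a model. So does blowing up a point of
multiplicity $k\ge1$ of $D$, and the exceptional curve then has multiplicity $k-1$ in $D$.
On the other hand, $\varpi$ vanishes on every exceptional curve above a point outside $D$.
Above each base point of a birational map between models lies a curve which is not
contracted in the target. So base points lie on $D$, and \emph{any finite set of models is
dominated by one model}.

Suppose the first function of a pair is a morphism on a model. On its general fibre,
$\varpi$ induces $\pm dy$, which has one double pole. So the horizontal part of $D$ is
$2S$, where $S$ is a section.

\begin{proof}[Proof of theorem \ref{thgen}]
Let $(x,y)$ and $(\tilde x,\tilde y)$ be two pairs. Let $\Lambda$ be the pencil
$\tilde x=\mathrm{const}$, and $d$ its intersection number with a general fibre $F$ of $x$.
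If $d=0$, the two pairs differ by a triangular move. For $d>0$ we find a chain from $(x,y)$
which lowers $d$.

Consider the models $M$ which are Hirzebruch surfaces ruled by $x$. On such a model
$D=2S+\sum_ck_cF_c$, where $F_c$ is the fibre above $c$. Put $H=S-\frac12S^2F$. Then
$H^2=0$, $H\cdot F=1$ and $D\equiv2H+2F$, so that $\sum_ck_c=2-S^2$. Write
$\Lambda\equiv dH+\lambda F$. Since $\Lambda^2=2d\lambda\ge0$, we have
$\lambda\in\frac12\mathbb Z_{\ge0}$.

An elementary transformation at a point of $F_c\cap D$ gives another such model, and
changes $k_c$ by $\pm1$. If $\Lambda$ has multiplicity $m$ at that point, then $\Lambda^2$
increases by $(d-m)^2-m^2$, so $\lambda$ increases by $d/2-m$.

Choose $M$ with $\lambda$ minimal. Then all base points of $\Lambda$, proper or infinitely
near, have multiplicities $m_j\le d/2$. On a model resolving them, the general member $C$
of $\Lambda$ has $C^2=0$ and $C\cdot D=2$. Hence $\sum m_j^2=2d\lambda$ and
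$\sum m_j=2\lambda+2d-2$, which gives
\begin{equation}\label{noether}
\sum_jm_j\,(d/2-m_j)=d\,(d-1-\lambda).
\end{equation}
All terms on the left are nonnegative.

The curve $C$ meets $D$ only along a component of multiplicity two. So if $k_c$ is odd,
$C$ misses the strict transform of $F_c$, and the $m_j$ of the base points lying on $F_c$
and its strict transforms add up to $d$. Let $m^*_c$ be the largest of them. It is attained
at a proper point. These base points contribute at least $d\,(d/2-m_c^*)$ to
\eqref{noether}.

Perform the elementary transformation at that point, for each $c$ with $k_c$ odd. We get a
model $M'$ on which all $k_c$ are even and, by \eqref{noether},
\begin{equation}
\lambda'=\lambda+\sum_{k_c\ \mathrm{odd}}(d/2-m^*_c)\le d-1 .
\end{equation}
Let $M'=\mathbb F_n$. Its minimal section has class $H-\frac n2F$, so $\lambda'\ge nd/2$
and $n\le1$. Also $n\equiv S^2\equiv0\pmod2$. Thus $M'=\PP^1\times\PP^1$, the class $H$ is
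its second ruling, and $D$ is twice a curve of bidegree $(1,1)$.

In suitable coordinates $(\alpha,\beta)$, with $\alpha=\mu(x)$, the form $\varpi$ is
therefore $\kappa\,d\alpha\wedge d\beta$ or $\kappa\,d\alpha\wedge d\beta/(\alpha-\beta)^2$,
for a constant $\kappa$. In the first case a triangular move leads to
$(\alpha,\kappa\beta)$, and we exchange. In the second case a triangular move leads to
$(\alpha,y')$ with $y'=\kappa/(\alpha-\beta)$. As $\beta=\alpha-\kappa/y'$, an exchange, a
shift and another exchange lead to $(\beta,y')$. In both cases the new first function has
the fibres of $\beta$, and $d$ is replaced by $\Lambda\cdot H=\lambda'<d$.
\end{proof}

\section{Transport between inert points}\label{appinert}

\subsection{Inert points on a model}

Let $(x,y)$ be a pair, and $X$ a model on which $x$ is a morphism. Let $q$ be a smooth
point of $D$ near which the fibre of $x$ through $q$ is contained in $D$. Choose a local
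equation $z$ of $D$ such that $z^m$ is a local coordinate on the base. The form $\eta$ is
proportional to $dz$, and $d\eta$ has a simple pole along $z=0$ and no zero. Hence
\begin{equation}\label{localform}
\eta=\big(t+h(z)\big)\frac{dz}z ,
\end{equation}
where $(z,t)$ are local coordinates and $h$ is a polynomial in $1/z$ without constant term.
No nontrivial $m$-th root of unity $\theta$ satisfies $h(\theta z)=h(z)$. Otherwise
$(z,t)$ and $(\theta z,t)$ would have the same image under the birational map $(x,y)$.

\begin{lemma}\label{lemtrans}
A germ of curve through $q$, on which $x$ is not constant, is inert if and only if it is
transversal to $D$. A germ through a point outside $D$ on a smooth fibre is inert if and
only if it is unramified.
\end{lemma}

\begin{proof}
Let $z=\zeta^e$ on the germ. If $e=1$, then \eqref{localform} shows that
$\eta-\theta^*\eta$ has a pole for every $\theta\ne\rm id$. If $e\ge2$, this form is
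holomorphic for the deck transformations $\theta$ which fix $z$. In the second situation,
$\eta$ is holomorphic up to a pull-back from the base, so $\eta-\theta^*\eta$ is always
holomorphic.
\end{proof}

A component $C\not\subset D$ of a singular fibre has $0\le D\cdot C=2+C^2$. So it is either
a $(-1)$-curve with $D\cdot C=1$, or a $(-2)$-curve disjoint from $D$. Contract vertical
$(-1)$-curves not contained in $D$ as long as possible, and call the result $X^\flat$.
Fibres are connected and meet $D$, so every singular fibre of $X^\flat$ is contained in
$D$. A point of $X\setminus D$ maps to a point of multiplicity at most one of $D$. Thus
\emph{its image in $X^\flat$ is in one of the two situations of lemma \ref{lemtrans}}.

\subsection{Proof of proposition \ref{propinert}}

Choose a model $X$ dominating the quadrics of all the pairs of the chain. Let
$\iota:U\to X$ be the germ of the curve, where $U$ is a small disc around $p$. Blowing up
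$\iota(p)$ lowers the intersection number of the germ with $D$, so we may assume
$\iota(p)\notin D$. Since $p$ is inert for the first pair, $\iota$ is an immersion by lemma
\ref{lemtrans}. We take $U$ so small that, on $\overline U\setminus\{p\}$, all functions of
the chain are finite and the nonconstant ones are unramified.

\medskip
\noindent\textbf{Step 1: deforming the chain.}
Let $Q_0$ be the quadric of the first pair. Every point of $D$ above a smooth point of $D$
is smooth. So $X\to Q_0$ factors as $X\to Y\to Q_0$, where $Y\to Q_0$ blows up singular
points of $D$, and $X\to Y$ blows up smooth points $q_1,\dots,q_n$ of $D$, possibly
repeated. Note that $Y\setminus D=\C^2$.

Move the $q_j$ along $D$, and call their positions $\tau$, with $\tau=0$ at the start. We
obtain a smooth family of models $X_\tau$. The components of $D$ keep their classes,
multiplicities and incidences.

By the stability of $(-1)$-curves \cite{Kod}, every birational morphism from $X$ to a
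smooth surface extends to the family for small $\tau$. Apply this to $X\to Q$, for each
quadric $Q$ of the chain. The target remains $\PP^1\times\PP^1$, and the image of $D$
remains twice a line of each ruling. So each pair deforms to a pair, whose functions are
$\PP^1$-valued and holomorphic on the total space of the family. A ruling is determined by
its class, so two pairs sharing a ruling continue to do so. Thus the whole chain deforms,
with the same signs.

Choose coordinates $(\alpha,\beta,\tau)$ on the total space near $\iota(p)$ in which
$\iota(\zeta)=(\zeta,0,0)$. Perturb the germ to
$\zeta\mapsto(\zeta,\sigma_0+\sigma_1\zeta,\tau)$. As $(\sigma,\tau)\to0$, all functions of
the chain converge uniformly on $\overline U$, as maps to $\PP^1$. We keep the first system
$\om$ fixed on $U$.

\medskip
\noindent\textbf{Step 2: the two ends.}
We claim that all points of $U$ remain inert for the first and last pairs. This is clear if
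$p$ is unramified for the pair. Otherwise let $m\ge2$ be its ramification index. By lemma
\ref{lemtrans}, the germ meets $D$ transversally in $X^\flat$, at a smooth point of a
component which has multiplicity $m$ in its fibre. That fibre is a sum of components of
$D$, so the same sum is a fibre in the deformation of $X^\flat$. The perturbed germ meets
the same component transversally. This gives an inert point of index $m$, which accounts
for all the ramification in $U$.

\medskip
\noindent\textbf{Step 3: generic parameters.}
For generic $\tau$ there is no compact curve in $X_\tau\setminus D$. Indeed, take the $q_j$
distinct, and general enough for \eqref{localform} to hold at each of them on $Y$, for the
first pair. The image in $Y$ of such a curve would meet $D$, and only at the $q_j$. The
residue theorem for $\eta$ on this curve would give $\sum_je_j\,t(q_j)=0$, with integers
$e_j\ge0$ not all zero. This confines $\tau$ to countably many hypersurfaces.

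Fix such a $\tau$ and any ruling of the chain. The components of its singular fibres
outside $D$ are then $(-1)$-curves. They are disjoint: two of them which met would form a
whole fibre, and the one meeting $S$ would have $D\cdot C\ge2$. So the reduced fibres are
smooth on $X_\tau\setminus D$. By lemma \ref{lemtrans} applied after contracting these
curves, a germ in $X_\tau\setminus D$ transversal to the reduced fibre is inert.

Let $\Xi\subset X_\tau\setminus D$ be the curve on which some function of the chain is
infinite. The $1$-jets at points of $\Xi$ which are tangent to one of the rulings form a
set of dimension one. The map sending $(\zeta,\sigma_0,\sigma_1)$ to the $1$-jet of the
perturbed germ is an isomorphism onto its image. So for almost all $\sigma$ the germ avoids
these jets.

Every point of $U$ then falls under case (i) or case (ii) of lemma \ref{lemord}. Using step
2 for the last pair, we conclude that the perturbed $\tilde\om$ is holomorphic on $U$, and
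that
\begin{equation}\label{pert}
\frac1{2\pi i}\oint_{\partial U}\sum\Omega_g=(2-2g)\,c_g\sum_{q\in U}\sum\Delta_{g,q}.
\end{equation}

\medskip
\noindent\textbf{Step 4: the limit.}
Let the generic parameters tend to zero along a sequence. By (D6) the systems converge near
$\partial U$. By Cauchy's formula the unperturbed $\tilde\om$ is holomorphic at $p$, and
the left side of \eqref{pert} tends to $\Res_p\sum\Omega_g$.

For the right side, consider one exchange, with pair $(x,y)$ and quadric $Q$. It has no
asymptote in $U$ unless exactly one of $x,y$ is infinite at $p$. Say $x(p)=x_*$ and
$y(p)=\infty$. The other case is the same, with the opposite sign.

As $\iota(p)\notin D$, the morphism $X\to Q$ factors through the blow-up of
$(x_*,\infty)$. In the family, this centre deforms to a point $(x_*(\tau),\infty)$. It is
the only nearby point blown up in $X_\tau$. Indeed, each such point is the image of a
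component of $D$, and the components of $D$ above $(x_*,\infty)$ form a connected set.

It follows that $x=x_*(\tau)$ at each pole of the perturbed $y$ in $U$, and that
$v=(x-x_*(\tau))\,y$ converges uniformly as a map to $\PP^1$. Each perturbed asymptote $q$
has $a_q=1$ and $t_q=v(q)\to v(p)$. There are three cases.
\begin{itemize}
\item If $v(p)\in\C^*$, then $p$ is an asymptote with $t_p=v(p)$. All poles of the
perturbed $y$ are asymptotes, they are simple, and there are $a_p$ of them. Their
contribution tends to $\Delta_{g,p}$.
\item If $v(p)=\infty$, their contribution tends to $0=\Delta_{g,p}$.
\item If $v(p)=0$, then $\Delta_{g,p}=0$, but the individual terms diverge.
\end{itemize}
Collect the terms of the third case, from all exchanges, into $P_k=\sum_{j=1}^N\pm
t_j^{-2k}$, where $k=g-1$ and all $t_j\to0$. After passing to a subsequence, $N$ is fixed.
Since $c_g\ne0$, equation \eqref{pert} shows that each $P_k$, $k\ge1$, converges. Let $e_i$
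be the elementary symmetric polynomials of the $t_j^2$. Then
\begin{equation}
P_k=e_1P_{k+1}-e_2P_{k+2}+\dots\pm e_NP_{k+N}.
\end{equation}
As every $e_i$ tends to zero, so does $P_k$. The limit of \eqref{pert} is thus the claimed
formula. \hfill$\square$

\section{Resolution of branch points}\label{appbranch}

We prove proposition \ref{propbranch}. The chain below is the Euclidean algorithm which
appears in the appendix of \cite{BBCKS} and in \cite{CH}. Deformations of the $(r,s)$ curves
related to ours are studied in \cite{BBCKS,ABDKS2}.

\medskip
\noindent\textbf{The chain.}
Begin with a triangular move to a normal pair $(x,y)$, and put $v=xy$. Write
$r=\ell s+r'$, with $\ell\ge0$ and either $r'=1$ or $r'=s-1\ge 1$. For $0\le j\le\ell$ put
\begin{equation}
x_j=x/v^{\ell-j},\qquad y_j=v/x_j .
\end{equation}
Then $(x_\ell,y_\ell)=(x,y)$ and $y_j=1/x_{j-1}$. An exchange, an inversion of the first
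function and a change of sign lead from $(x_j,y_j)$ to $(x_{j-1},y_{j-1})$. We arrive at
$x_0\sim\zeta^{r'}$, $y_0\sim\zeta^{s-r'}$. If $r'=1$ we stop. Otherwise we exchange once
more. The first function of the last pair is a local coordinate vanishing at $p$, which we
now call $\zeta$. At each exchange $a_p+b_p=s>0$, so $p$ is not an asymptote.

\medskip
\noindent\textbf{Proof of (b), assuming that the last system is holomorphic.}
The form $\eta$ is holomorphic at $p$ for all the pairs from $(x,y)$ on. Inversions and
changes of sign preserve $\Res\Phi\,\om_{g,1}$. By lemma \ref{lemres}, it remains to show
that $\varrho_g=0$ for each of these pairs. For $g\ge2$,
\begin{equation}
\varrho_g=\Res_p\frac{x}{dx}\Big(\eta\,\om_{g,1}+\frac12\,\om_{g-1,2}(z,z)
+\frac12\sum_{h=1}^{g-1}\om_{h,1}\,\om_{g-h,1}\Big).
\end{equation}
So $\varrho_g$ is preserved up to sign by inversions and changes of sign. By (D2) with
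$P=xy$, the same is true for exchanges. It vanishes for the last pair, hence for all of
them.

\medskip
\noindent\textbf{Proof of (a): a holomorphic system gives the loop equations.}
Keep the last system and the coordinate $\zeta$ fixed on a small disc $U$. Perturb the
other function of the last pair by a small polynomial in $\zeta$ of degree two. Choose
small distinct nonzero numbers $t_1,\dots,t_\ell$, put $t_0=0$, and redefine
\begin{equation}
v=x_0y_0,\qquad x_j=(v-t_j)\,x_{j-1},\qquad y_j=v/x_j,\qquad (x,y)=(x_\ell,y_\ell).
\end{equation}
These pairs are joined by the same moves as before, with a shift by $-t_j/x_j$ inserted
before the $j$-th step and a shift by $t_j/x_{j-1}$ after it.

In the $(x_0,y_0)$-plane each $x_j$ is a submersion. The set $\{x=0\}$ is the disjoint
union of the curves $x_0=0$ and $v=t_j$, $j\ge1$. A count of jets as in step 3 above shows
that, for a generic perturbation, all the $x_j$ are unramified at the zeros of $x$ in $U$,
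and the critical points of $x$ are simple.

Apply lemma \ref{lemord} to the reversed chain. Case (ii) holds at the zeros of $x$, and
case (i) at the other points. So the system $\om$ attached to $(x,y)$ is holomorphic at the
zeros of $x$, and satisfies (L) elsewhere. Among the $r$ zeros of $x$, the number with
$v=t_j$ is $n_j$, where $n_0=r'$ and $n_1=\dots=n_\ell=s$.

Let $x$ vary in a small fixed disc around $0$, covered $r$ times by $U$. Take spectators
outside its preimage, with $2g-1+|J|>0$, and put
\begin{equation}
E(\lambda,x)=\sum_{i=1}^r(-1)^i\lambda^{r-i}(x/dx)^i\,\cE^{(i)}_g(x;J).
\end{equation}
This has no pole at a critical value of $x$. Indeed, each pair of colliding sheets enters
$E$ only through the two combinations of lemma \ref{lemL}(c), with other sheets as
spectators.

Near $x=0$ we group the factors $\lambda$ with the factors $\eta$. Then $E$ is a sum of
terms
\begin{equation}
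x^{r-|Z|}\prod_{z\in Z}\big(\lambda-v(z)\big)\times(\text{a holomorphic function of }x),
\end{equation}
where $Z$ is a proper subset of the sheets. So $E(\lambda,0)=0$, and the coefficient of
$x^k$ in $E$ vanishes at $\lambda=t_j$ to order at least $n_j-k$.

Now let the perturbation and the $t_j$ tend to zero. By (D6), $E$ converges on the boundary
of the disc, hence inside it. In the limit, the coefficient of $x^k$ is divisible by
$\lambda^{\sum_j\max(n_j-k,0)}$. Thus $x^k$ can occur in $(x/dx)^i\cE^{(i)}_g$ only if
$k\ge1$ and $i\le\sum_j\min(n_j,k)$.

To obtain \eqref{loop} we must deduce that $kr>s(i-1)$. This is clear if $k\ge s$. If
$k<s$, then $i\le\ell k+\min(r',k)$, and it is enough to check that
\begin{equation}
k\,r'>s\,\big(\min(r',k)-1\big).
\end{equation}
For $r'=1$ the right side is zero. For $r'=s-1$ the inequality reads $k<s$.

\medskip
\noindent\textbf{Proof of (a): the converse.}
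Let $\om$ satisfy the loop equations at $p$, and let $\tilde\om$ be its transport. Suppose
$\tilde\om$ is holomorphic at $p$ below level $\chi\ge1$. Replace its levels $\ge\chi$ by
zero, and transport the result back to a system $\om'$. By the first part, $\om'$ satisfies
the loop equations. By (D5), it agrees with $\om$ below level $\chi$. The loop equations
determine principal parts, so $\om-\om'$ is holomorphic at level $\chi$. By (D5) again, this
difference is $\pm\tilde\om$ at that level. We conclude by induction on $\chi$.
\hfill$\square$

\end{document}
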